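\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unbounded potentials and rough metrics]
{Sharp smoothing estimates for the Schr\"odinger equation with unbounded potentials and rough metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
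We determine the local smoothing effect for Schr\"odinger equations in any dimension, with a nontrapping $C^1$ metric and time dependent fields of polynomial growth. If the electric field is $O(|x|^{m-1})$ and the tangential magnetic field is $O(|x|^{m/2-1})$, then every weak solution bounded in $L^2$ gains $1/m$ derivatives, in Morrey-Campanato form. No derivative of the fields is used, and the Cauchy problem need not be well posed. We also find the exact gain for H\"older continuous and for measurable potentials, and we give examples showing that the results are sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Locally in space and on average in time, a solution of the free Schr\"odinger equation is half a derivative smoother than its data \cite{CS,Sj,Ve}. A scale invariant form of this fact is the Morrey-Campanato estimate
\begin{equation}\label{eq:free}
\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}|\nabla e^{it\Delta}f|^2\,dx\,dt\lesssim\|f\|^2_{\dot H^{1/2}}
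\end{equation}
(see also \cite{PV}). We write $\lesssim$ and $\simeq$ for one-sided and two-sided bounds up to constants, and we put $r=|x|$, $\hat x=x/r$, $\xx=(1+r^2)^{1/2}$. Norms without a subscript are in $L^2(\R^n)$.

This paper is about the equation
\begin{equation}\label{eq:schro}
iu_t=H(t)u+F,\qquad H(t)=-\nabla_A\cdot g(t,x)\nabla_A+V(t,x),\qquad \nabla_A=\nabla-iA(t,x),
\end{equation}
on $I\times\R^n$, where $I=(-T,T)$, $n\ge1$, and $A,V$ may be unbounded. For smooth potentials, with $V$ at most quadratic and $A$ at most linear, the gain is still $1/2$. This is due to Yajima \cite{Y91} for $g=\Id$ and to Doi \cite{Doi} for nontrapping metrics; see \cite{Pr} for a dynamical proof. Faster growth costs regularity, since a fast particle then returns to the origin many times. Yajima and Zhang \cite{YZ1,YZ2} proved that a smooth potential $V\simeq\xx^m$, $m>2$, allows a gain of $1/m$ derivatives and no more. Robbiano and Zuily \cite{RZ} extended the estimate to smooth nontrapping metrics and to time dependent $V$ and $A$ which are symbols of order $m$ and $m/2$.

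D'Ancona and Fanelli \cite{DF} replaced pseudodifferential calculus by multipliers. For $n\ge3$, $g=\Id$ and $V\simeq\xx^m$ they obtained an analogue of \eqref{eq:free}, under bounds on $(\partial_rV)^+$, on the tangential magnetic field $B_\tau$ and on $\dv B_\tau$. Several questions remained open.
\begin{itemize}
\item In \cite{DF} the Cauchy problem is assumed to be well posed, with energy estimates; this is their Assumption (H). For time dependent potentials it is known only under restrictive conditions \cite{Y11,AY}.
\item General metrics are left there as a problem. The multiplier method was later extended to small perturbations of $\Id$ \cite{Ca}, while \cite{MMT} treats nontrapping $C^2$ metrics with decaying potentials.
\item It is not clear how much regularity of the coefficients is really needed, or what happens below it.
\end{itemize}
We address all three. Throughout, $A$ is real and locally Lipschitz on $\bar I\times\R^n$, and $V\in L^\infty(I;W^{1,\infty}_{\loc})$ is real, unless otherwise stated. Solutions are meant in the sense of distributions. The hypotheses at infinity involve only the following gauge invariant quantities.

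\begin{definition}
The magnetic and electric fields are
\[
B_{jk}=\partial_jA_k-\partial_kA_j,\qquad E=-\nabla V-\partial_tA .
\]
We put $B_\tau=\hat xB$ and $E_r=\hat x\cdot E$. Note that $B_\tau\cdot x=0$. The radial and tangential parts of $\nabla_Au$ are denoted by $\nabla_A^Ru$ and $\nabla_A^Tu$.
\end{definition}

Our starting point is a version of the identity of \cite{FV,DF} for rough metrics and weak solutions. Let $\Pi=-i\nabla_A$ and $\langle f,h\rangle=\int f\bar h$. Repeated indices are summed.

\medskip
\textsc{Virial Identity.} \textit{Let $g$ be $C^1$, let $X\in C_c^\infty(\R^n;\R^n)$, and put $M_X=X\cdot\Pi-\frac i2\dv X$. If $u\in L^\infty(I;H^1_{\loc})$ solves \eqref{eq:schro} with $F\in L^2(I;L^2_{\loc})$, then}
\begin{equation}\label{eq:virial}
\begin{split}
\frac{d}{dt}\langle M_Xu,u\rangle
={}&2\Re\int g^{jk}\partial_jX^l\,\Pi_lu\,\overline{\Pi_ku}
-\int (X\cdot\nabla g^{jk})\,\Pi_ju\,\overline{\Pi_ku}\\
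&-\frac12\int\dv(g\nabla\dv X)|u|^2+\int X\cdot E\,|u|^2\\
&+2\Re\int u\,X^lB_{lj}g^{jk}\,\overline{\Pi_ku}+2\Im\langle F,M_Xu\rangle .
\end{split}
\end{equation}

We fix $m\ge2$ and use three assumptions.

\medskip
\textbf{Assumption (G): the metric.} \textit{The matrix $g\in C^1(\bar I\times\R^n)$ is real and symmetric, $g\ge c>0$, $|\nabla_{t,x}g|\le C$, and
\begin{equation}\label{eq:dini}
|g-\Id|+r|\partial_rg|\le\omega(r),\qquad\int_1^\infty\omega(r)\frac{dr}r<\infty,
\end{equation}
with $\omega$ bounded and nonincreasing. For each fixed $t\in\bar I$, the Hamiltonian field of $p=g\xi\cdot\xi$ has no bounded integral curve $\R\to\R^n\times(\R^n\setminus0)$.}

\medskip
The Hamiltonian field is only continuous, so its integral curves need not be unique.

\medskip
\textbf{Assumption (R): radial bounds.}
\[
E_r\ge-C\xx^{m-1},\qquad|B_\tau|\le C\xx^{m/2-1}.
\]

\textbf{Assumption (P): power of the field.} \textit{There is a locally Lipschitz function $U(t,x)\simeq\xx^m$ such that}
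\[
|\partial_tU|\le C\xx^{3m/2-1},\qquad|E+\nabla U|\le C\xx^{m-1}.
\]

Assumption (P) holds in two basic cases. The first is $|E|\lesssim\xx^{m-1}$, with $U=\xx^m$ and no condition on the sign or size of $V$. The second is $V\simeq\xx^m$, $|\partial_tV|\lesssim\xx^{3m/2-1}$, $|\partial_tA|\lesssim\xx^{m-1}$, with $U=V$. This includes all time independent potentials of \cite{DF}.

For $|s|\le1$ we use the gauge covariant norms
\[
\|v\|_{\HH^s}=\|(-\nabla_A^2+\xx^m)^{s/2}v\| .
\]
They depend on $t$, and in $L^q\HH^s=L^q(I;\HH^s)$ the norm at time $t$ is the one built from $A(t)$. On a fixed compact set they are equivalent to the usual Sobolev norms.

Our first result extends the theorem of \cite{DF}.

\begin{theorem}\label{th:radial}
Let $n\ge1$ and assume \emph{(G)} and \emph{(R)}. Let $u\in L^\infty\HH^1$ solve \eqref{eq:schro}, and put
$\NN=\|u\|^2_{L^\infty\HH^{1-1/m}}+\|F\|^2_{L^2\HH^{1/m}}$. Then, with $C$ independent of $R\ge1$,
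\begin{equation}\label{eq:smoo}
\int_I\int\left[\frac{R^2|\nabla_Au|^2}{(R\vee r)^3}+\frac{|\nabla_A^Tu|^2}{R\vee r}\right]dx\,dt\le C\NN .
\end{equation}
If $g=\Id$ and $n\ge3$, then for all $R>0$
\begin{equation}\label{eq:smooflat}
\int_I\int\left[\frac{R^2|\nabla_Au|^2}{(R\vee r)^3}+\frac{|\nabla_A^Tu|^2}{r}+(n-3)\frac{|u|^2}{r^3}\right]dx\,dt
+\frac1{R^2}\int_I\int_{r=R}|u|^2\,dS\,dt\le C\NN .
\end{equation}
\end{theorem}

The main result needs neither an energy estimate nor any regularity of the solution.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $0\le\sigma\le1-1/m$, and assume \emph{(G)}, \emph{(R)} and \emph{(P)}. Let $u\in L^\infty\HH^\sigma$ be any solution of \eqref{eq:schro}. Then for all $R\ge1$ and all real $\chi\in C_c^\infty(\{r<R\})$ with $|\chi|+|\nabla\chi|\le1$,
\begin{equation}\label{eq:main}
\frac1R\int_I\|\chi u(t)\|^2_{\HH^{\sigma+1/m}}\,dt\le C\left(\|u\|^2_{L^\infty\HH^\sigma}+\|F\|^2_{L^2\HH^{\sigma-1+2/m}}\right),
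\end{equation}
with $C$ independent of $R$ and $\chi$. For $\sigma=1-1/m$, all the conclusions of Theorem \ref{th:radial} hold for $u$.
\end{theorem}

Take $F=0$. For every $f\in L^2$ there is a solution with $u(0)=f$ and $\|u(t)\|\le\|f\|$ (Lemma \ref{lem:exist}), and for every such solution the right side of \eqref{eq:main} with $\sigma=0$ is $C\|f\|^2$. A dyadic summation also gives
\begin{equation}\label{eq:weighted}
\|\xx^{-1/2-\epsilon}u\|_{L^2\HH^{1/m}}\le C_\epsilon\|f\|,\qquad\epsilon>0 .
\end{equation}
Uniqueness may fail. For instance $-\Delta-\xx^m$ is not essentially selfadjoint for $m>2$, and the theorem applies to each of its selfadjoint extensions.

The weak norm of $F$ in \eqref{eq:main} lets us go below one derivative of $V$.

\begin{corollary}\label{cor:holder}
Let $0\le\alpha\le1$, $\nu\ge\alpha$ and $m=2(1+\nu)/(1+\alpha)$. Assume \emph{(G)}, $|\partial_tA|\lesssim\xx^{m-1}$ and $|B_\tau|\lesssim\xx^{m/2-1}$. Let $V$ be real, measurable and locally bounded on $\bar I\times\R^n$, with
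\begin{equation}\label{eq:holder}
|V(t,x)-V(t,y)|\le C\xx^\nu|x-y|^\alpha\qquad\text{for }|x-y|\le1 .
\end{equation}
Then \eqref{eq:main} holds with $\sigma=0$ and $F=0$. Thus the gain is $\frac{1+\alpha}{2(1+\nu)}$.
\end{corollary}

In particular, any measurable potential with $|V|\lesssim\xx^\mu$, $\mu\ge0$, allows a gain of $1/(2\mu+2)$ derivatives.

To state the converse results, we say that a selfadjoint operator $H$ \emph{gains $\gamma$ derivatives} if $\|\chi e^{-itH}f\|_{L^2(I;H^\gamma)}\le C_\chi\|f\|$ for all $\chi\in C_c^\infty$ and $f\in L^2$. The electric exponent $m-1$ is optimal by the work of Yajima and Zhang. In addition we have the following examples, all smooth and independent of $t$.

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For $n\ge2$ and $m\ge2$ there is $A$ with $|B|\lesssim\xx^{m/2-1}$ such that $-\nabla_A^2$ gains no more than $1/m$ derivatives.
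\item[(ii)] For $n\ge1$, $0\le\alpha<1$ and $\nu\ge\alpha$ there is $V\simeq\xx^{\nu+\alpha}$ satisfying \eqref{eq:holder} such that $-\Delta+V$ gains no more than $\frac{1+\alpha}{2(1+\nu)}$ derivatives.
\item[(iii)] For $n\ge1$ there is $V$ with $\partial_rV\le0$ such that no selfadjoint extension of $-\Delta+V$ gains any positive number of derivatives.
\item[(iv)] Let $n=1$ and let $\omega\ge0$ be nonincreasing with $\int_1^\infty\omega\,dr/r=\infty$. There is $g$ satisfying all the other conditions in \emph{(G)} such that $-\partial_xg\partial_x$ does not gain $1/2$ derivative.
\end{enumerate}
\end{theorem}

By (ii), the exponent $1/\mu$ of Yajima and Zhang for $V\simeq\xx^\mu$ fails in every H\"older class below Lipschitz. By (iii), Theorem \ref{th:main} is false under (G) and (R) alone. By (iv), the integrability condition in \eqref{eq:dini} cannot be weakened.

\begin{remark}
Under Assumption (H) of \cite{DF} and with $F=0$, one has $\NN\lesssim\|u(0)\|^2_{\HH^{1-1/m}}$. Hence \eqref{eq:smooflat} gives the estimates of that paper, by density, without the hypothesis on $\dv B_\tau$. When $A$ depends on time, $\partial_rV$ must be read there as $-E_r$. Indeed the term $\partial_tA$, which comes from differentiating the multiplier, is missing from the identity stated in \cite{DF}.
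\end{remark}

\begin{remark}
In \cite{RZ} the potential $A$ may be discontinuous in $t$. Proposition \ref{prop:drift} covers this case, so that we recover \eqref{eq:weighted} for the operators of \cite{RZ} with long range metrics, in the stronger form \eqref{eq:main}. Two parts of \cite{RZ} are not covered. One is a weighted class of source terms. The other is the class of symbols $g$ with only $\nabla g=o(1/r)$, for which Theorem \ref{th:sharp}(iv) shows that higher derivatives are needed. We do not know whether the bound on $\partial_tU$ in (P) is optimal.
\end{remark}

\begin{remark}
The constants in the estimates depend on $T,n,m,\sigma,g$ and on the constants in the assumptions. If $g\ne\Id$, they also depend on the Lipschitz norm of $A$ and on the supremum of $|V|$ in one fixed ball. Pseudodifferential operators are used only in that ball, and not at all if $g=\Id$.
\end{remark}

\section{Proof of the virial identity}\label{sec:virial}

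Let $J_\epsilon$ be a standard mollifier in $x$. The function $J_\epsilon u$ is smooth in $x$ and absolutely continuous in $t$, and it solves \eqref{eq:schro} with source $J_\epsilon F+[J_\epsilon,H]u$. The principal part of the commutator is $-\partial_j[J_\epsilon,g^{jk}]\partial_ku$, which tends to $0$ in $L^2(I;L^2_{\loc})$ by Friedrichs' lemma. So do the other parts, which come from terms of order at most one with locally bounded coefficients. Since $J_\epsilon u\to u$ in $L^2(I;H^1_{\loc})$, it suffices to prove \eqref{eq:virial} for $u$ smooth in $x$.

For a symmetric operator $M(t)$ with compactly supported kernel, the equation gives
\begin{equation}\label{eq:heis}
\frac d{dt}\langle Mu,u\rangle=\langle\dot Mu,u\rangle+2\Re\langle iMu,Hu\rangle+2\Im\langle F,Mu\rangle .
\end{equation}
Take $M=M_X$, so that $iM=X\cdot\nabla_A+\frac12\dv X$. We have $\dot M=-X\cdot\partial_tA$ and
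\[
2\Re\langle iMu,Vu\rangle=\int V\dv(X|u|^2)=-\int X\cdot\nabla V\,|u|^2 .
\]
These two terms add up to $\int X\cdot E|u|^2$.

The kinetic term is $2\Re\langle g^{jk}i\Pi_jMu,\Pi_ku\rangle$. From $[\Pi_j,\Pi_l]=iB_{jl}$ we get
\begin{equation}\label{eq:comm}
i\Pi_jM=\partial_jX^l\,\Pi_l+X^lB_{lj}-\tfrac i2\partial_j\dv X+iM\Pi_j .
\end{equation}
The first two summands give the first and the fifth term on the right of \eqref{eq:virial}. Since $\Re(-iu\overline{\Pi_ku})=\frac12\partial_k|u|^2$, the third one gives
\[
\frac12\int g\nabla\dv X\cdot\nabla|u|^2=-\frac12\int\dv(g\nabla\dv X)|u|^2 .
\]
Finally, with $w_j=\Pi_ju$, the symmetry of $g$ yields
\[
2\Re\langle g^{jk}iMw_j,w_k\rangle=\int g^{jk}\dv(Xw_j\bar w_k)=-\int(X\cdot\nabla g^{jk})w_j\bar w_k .
\]
This proves \eqref{eq:virial}.

\section{Choice of the multipliers}\label{sec:mult}

In this section $u$ and $\NN$ are as in Theorem \ref{th:radial}. Interpolation between $\theta=0$ and $\theta=1$ gives
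\begin{equation}\label{eq:weight}
\|\xx^{m\theta/2}v\|\lesssim\|v\|_{\HH^\theta},\qquad0\le\theta\le1 .
\end{equation}
In particular $\int_I\int\xx^{m-1}|u|^2\lesssim\NN$.

\subsection*{The radial multiplier}
Let $R\ge1$, or $R>0$ if $n\ge3$. Put $\rho=(R^2+r^2)^{1/2}$. For $L\ge1$ let $X_L=\chi_L\nabla\rho$, where $\chi_L=\chi_1(x/L)$ and $\chi_1\in C_c^\infty$ is nonnegative and equal to $1$ near the origin.

The field $X_L$ is bounded, and $|\dv X_L|\lesssim1/r$. If $R\ge1$ we also have $|\dv X_L|\lesssim1$. Hence $M_{X_L}:\HH^1\to L^2$ is bounded uniformly in $R$ and $L$; for $R<1$ this uses the Hardy and diamagnetic inequalities. By symmetry and interpolation, as in \cite{DF},
\begin{equation}\label{eq:Mbound}
|\langle M_{X_L}f,h\rangle|\lesssim\|f\|_{\HH^\theta}\|h\|_{\HH^{1-\theta}},\qquad0\le\theta\le1 .
\end{equation}

Integrate \eqref{eq:virial} over $I$ with $X=X_L$. By \eqref{eq:Mbound} with $\theta=1/2$ and $\theta=1-1/m$, the left side and the term with $F$ are $O(\NN)$. By (R), the electric term is at least $-C\NN$. In the other terms we may let $L\to\infty$, because $u\in L^\infty\HH^1$. We are left with the field $X=x/\rho$.

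The Hessian of $\rho$ has norm at most $1/\rho$, and
\[
\partial_j\partial_l\rho\;\Pi_lu\,\overline{\Pi_ju}=\frac{R^2}{\rho^3}|\nabla_A^Ru|^2+\frac1\rho|\nabla_A^Tu|^2 .
\]
By \eqref{eq:dini}, the first two integrands on the right of \eqref{eq:virial} add up to twice this expression, with an error $O(\omega\rho^{-1}|\nabla_Au|^2)$. We absorb the magnetic term in the tangential derivative, as in \cite{FV,Fa}. Its integrand is at most
\[
\frac{2r}\rho|B_\tau||u|\left(|\nabla_A^Tu|+\omega|\nabla_Au|\right)
\le\frac{|\nabla_A^Tu|^2}\rho+\frac{\omega|\nabla_Au|^2}\rho+(1+\omega)\,r|B_\tau|^2|u|^2,
\]
and $r|B_\tau|^2\lesssim\xx^{m-1}$. Altogether
\begin{equation}\label{eq:mor}
\int_I\int\left[\frac{R^2|\nabla_Au|^2}{\rho^3}+\frac{|\nabla_A^Tu|^2}\rho-\dv(g\nabla\Delta\rho)|u|^2\right]
\le C_0\int_I\int\frac{\omega|\nabla_Au|^2}\rho+C\NN,
\end{equation}
where $C_0$ depends only on $n$.

\subsection*{The multiplier in a compact set}
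The usual escape function is an integral along the Hamiltonian flow \cite{Doi,RZ}. For a $C^1$ metric there is no flow. We maximize over approximate trajectories instead, an idea taken from the converse Lyapunov theorems for differential inclusions \cite{CLS}. A different approach to $C^1$ metrics, for control problems, is in \cite{BDL}. We write $\{p,a\}=\partial_\xi p\cdot\partial_xa-\partial_xp\cdot\partial_\xi a$.

\begin{lemma}\label{lem:escape}
Assume \emph{(G)}. Let $\beta\in C_c^\infty(\R^n)$, $0\le\beta\le1$, and let $\eta>0$. There is a real function $a(t,x,\xi)$, smooth for $\xi\ne0$, homogeneous of degree one in $\xi$ and zero for large $|x|$, such that $\{p,a\}\ge(\beta-\eta)p$.
\end{lemma}

\begin{proof}
It suffices to obtain the inequality with $4\eta$ in place of $\eta$. Fix $t$, and let $Y$ be the Hamiltonian field of $p$. It is continuous and bounded on $\Omega=\{1/2\le p\le2\}$.

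By \eqref{eq:dini} we can choose $R_2$ so that $\supp\beta\subset\{r<R_2\}$ and
\[
Y(x\cdot\xi)=2p-r\,\partial_rg\,\xi\cdot\xi\ge p\qquad\text{for }r\ge R_2 .
\]
An integral curve in $\Omega$ which leaves $\{r\le R_2\}$ and comes back therefore does so in time $O(R_2)$. So, between two visits to this ball, the curve stays in a fixed compact set. If such arcs could be arbitrarily long, the Ascoli theorem would produce a bounded complete integral curve, contrary to (G). Hence there is $T_0$ such that $\int\beta\le T_0$ along every integral curve in $\Omega$.

Call \emph{$\delta$-curve} a Lipschitz curve $z(s)$ in $\Omega$ with $|\dot z-Y(z)|\le\delta$ a.e., and put $S=(T_0+2)/\eta$. There is $\delta\in(0,1)$ such that $\int\beta\le T_0+1$ along all $\delta$-curves of duration at most $S$. Otherwise the offending curves, which meet $\supp\beta$, would have as a limit an integral curve with $\int\beta>T_0$. For $z\in\Omega$ define
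\[
\Psi(z)=\sup\int(\beta-\eta)\,ds,
\]
the supremum being over all $\delta$-curves, of any duration $\ge0$, which end at $z$. A piece of duration $S$ contributes at most $-1$, so only curves of duration at most $S$ matter. It follows that $0\le\Psi\le T_0+1$ and that $\Psi=0$ for large $|x|$. Moreover $\Psi$ is upper semicontinuous, since uniform limits of $\delta$-curves are $\delta$-curves. We extend it by zero outside $\Omega$.

Let $K$ be a compact subset of $\{p=1\}$ containing all its points within distance $1$ of the supports of $\Psi$ and $\beta$. By uniform continuity there is $\epsilon\in(0,1)$ with the following property. If $z_0\in K$ and $|z-z_0|\le\epsilon$, then $z+sY(z_0)$, $0\le s\le\epsilon$, is a $\delta$-curve along which $\beta\ge\beta(x_0)-\eta$. Appending this segment to the curves ending at $z$, we get
\[
\Psi(z+sY(z_0))\ge\Psi(z)+s(\beta(x_0)-2\eta).
\]
Let $a_0$ be the mollification of $\Psi$ at scale $\epsilon$. Averaging in $z$ and differentiating at $s=0$ gives $Ya_0\ge\beta-2\eta$ on $K$, and hence on all of $\{p=1\}$.

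The function $a_1=\sqrt p\,a_0(x,\xi/\sqrt p)$ is $C^1$ and homogeneous of degree one. Since $Yp=0$, it satisfies $Ya_1\ge(\beta-2\eta)p$. Mollifying it in $x$ we obtain a smooth $a$ with $\{p,a\}\ge(\beta-3\eta)p$. By continuity the same $a$ works, with $4\eta$, for all nearby values of $t$. A partition of unity on $\bar I$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:interior}
For all $R_1\ge1$ and $\eta\in(0,1)$ there are $R_*\ge R_1$ and $C_*$ such that
\[
\int_I\int_{r\le R_1}|\nabla_Au|^2\le\eta\int_I\int_{r\le R_*}|\nabla_Au|^2+C_*\NN .
\]
\end{lemma}

\begin{proof}
Take $\beta=1$ on $\{r\le R_1\}$. Let $a$ be given by Lemma \ref{lem:escape} and cut off near $\xi=0$. Let $\chi_0\in C_c^\infty$ be real and equal to $1$ near the $x$-supports of $a$ and $\beta$. Let $\chi\in C_c^\infty(\{r<R_*\})$, $0\le\chi\le1$, be equal to $1$ near $\supp\chi_0$. With $D=-i\nabla$, put
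\[
M=\tfrac12\chi_0\left(a(t,x,D)+a(t,x,D)^*\right)\chi_0,\qquad w=\chi u .
\]
On the right of \eqref{eq:heis} we may replace $u$ by $w$. As in Section \ref{sec:virial}, we may take $u$ smooth while deriving \eqref{eq:diffineq} below. The constants $c,C$ in this proof depend only on the ellipticity bounds of $g$, while $C_*$ may depend on everything except $u$ and $F$.

Let $g_\delta=J_\delta g$ and $h=g-g_\delta$, and write
\[
H=D\cdot g_\delta D+D\cdot hD+(b\cdot D+D\cdot b)+(gA\cdot A+V),\qquad b=-gA .
\]
Only the values of the coefficients near $\supp\chi$ matter. There $h\to0$ in $C^1_x$ as $\delta\to0$, uniformly in $t$. We have
\[
[D_jh^{jk}D_k,M]=[D_j,M]h^{jk}D_k+D_j[h^{jk},M]D_k+D_jh^{jk}[D_k,M].
\]
By Theorem \ref{th:CM}, the corresponding quadratic form is at most $\eta\|w\|_{H^1}^2$ in modulus if $\delta$ is small. For small $\delta$ we also have $\{g_\delta\xi\cdot\xi,a\}\ge(c\beta-C\eta)|\xi|^2$ for large $|\xi|$. We fix such a $\delta$. G\aa rding's inequality then gives, with a larger $C$,
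\[
\langle i[D\cdot g_\delta D,M]w,w\rangle\ge\int(c\beta-C\eta)|\nabla w|^2-C_*\|w\|^2 .
\]
The commutator $[b\cdot D,M]=b\cdot[D,M]+[b,M]\cdot D$ maps $H^1$ to $L^2$, again by Theorem \ref{th:CM}, and so do $M$ and $\dot M$. Thus all remaining terms in \eqref{eq:heis} are bounded by $C_*\|w\|_{H^1}(\|w\|+\|F\|)$. We conclude that
\begin{equation}\label{eq:diffineq}
\frac d{dt}\langle Mu,u\rangle\ge c\int\beta|\nabla w|^2-C\eta\|\nabla w\|^2-C_*(\|w\|^2+\|\chi F\|^2),
\end{equation}
where we used that $M=\chi M\chi$.

Now $|\langle Mu,u\rangle|\le C_*\|u\|^2_{\HH^{1/2}}$ by interpolation, and $|\nabla w-\chi\nabla_Au|\le C_*|u|$. Integrating over $I$ we obtain the lemma with a fixed multiple of $\eta$ in place of $\eta$, which is enough.
\end{proof}

\section{Proof of Theorem \ref{th:radial}}\label{sec:radial}

If $g=\Id$ we take $\omega=0$ in \eqref{eq:mor}. For $n\ge3$ and all $R>0$,
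\[
-\Delta^2\rho=\frac{(n-1)(n-3)}{\rho^3}+\frac{6(n-3)R^2}{\rho^5}+\frac{15R^4}{\rho^7}\ge0 .
\]
So \eqref{eq:mor} bounds the first term of \eqref{eq:smooflat}, and also $R^{-3}\int_I\int_{r\le R}|u|^2$. Letting $R\to0$ bounds the second and third terms. The last one follows from the trace and diamagnetic inequalities, which give
\[
\frac1{R^2}\int_{r=R}|u|^2\,dS\lesssim\frac1{R^3}\int_{r\le R}|u|^2+\frac1R\int_{r\le R}|\nabla_Au|^2 .
\]

We turn to \eqref{eq:smoo}. For $R\ge1$ the function $\dv(g\nabla\Delta\rho)$ is uniformly bounded, so its contribution to \eqref{eq:mor} is $O(\NN)$. It remains to bound the integral on the right of \eqref{eq:mor}. Let $R_1$ and $\eta$ be chosen below, let $R_*$ be given by Lemma \ref{lem:interior}, and put
\[
\mathcal M=\sup_{R\ge R_*}\frac1R\int_I\int_{r\le R}|\nabla_Au|^2 .
\]
This is finite since $u\in L^\infty\HH^1$. For $R\ge R_*$, split $\R^n$ into $\{r\le R_1\}$, $\{R_1<r\le R\}$ and the shells $\{2^jR<r\le2^{j+1}R\}$. Using Lemma \ref{lem:interior} on the first set, we get
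\[
\int_I\int\frac{\omega|\nabla_Au|^2}\rho\le\omega(0)(\eta\mathcal M+C_*\NN)+3\mathcal M\sum_{j\ge0}\omega(2^jR_1).
\]
By \eqref{eq:dini} the series tends to $0$ as $R_1\to\infty$. We choose $R_1$ large and $\eta$ small. Since $R^2/\rho^3\ge1/(3R)$ for $r\le R$, taking the supremum in \eqref{eq:mor} gives $\mathcal M\le\frac12\mathcal M+C\NN$.

Hence $\int_I\int_{r\le R}|\nabla_Au|^2\lesssim R\NN$ for all $R\ge1$. Summing over dyadic shells, $\int_I\int\omega\xx^{-1}|\nabla_Au|^2\lesssim\NN$. Thus the right side of \eqref{eq:mor} is $O(\NN)$ for all $R\ge1$, and \eqref{eq:smoo} follows.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $Q(t)=-\nabla_A\cdot g\nabla_A+U$ be the operator with form domain
$\HH^1=\{v:\nabla_Av\in L^2,\ \xx^{m/2}v\in L^2\}$. Then $Q\ge c>0$. By interpolation and duality, $\|Q^{\theta/2}v\|\simeq\|v\|_{\HH^\theta}$ for $|\theta|\le1$, uniformly in $t$. We put
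\[
2s=1-\frac1m-\sigma,\qquad\NN_\sigma=\|u\|^2_{L^\infty\HH^\sigma}+\|F\|^2_{L^2\HH^{\sigma-1+2/m}} .
\]
The idea is to apply Theorem \ref{th:radial} to $Q^{-s}u$. This operator plays the role of the factor $p^{1/m-1/2}$ in the escape function of \cite{RZ}. We approximate $Q^{-s}$ by $\Theta_\ell(Q)$, $\ell\to\infty$, where
\[
\Theta_\ell(y)=\frac{\sin\pi s}\pi\int_0^\ell\frac{\lambda^{-s}\,d\lambda}{y+\lambda}\quad(s>0),\qquad
\Theta_\ell(y)=\frac\ell{y+\ell}\quad(s=0).
\]
In both cases $\Theta_\ell(y)\uparrow y^{-s}$, and $y\Theta_\ell(y)$ is bounded for fixed $\ell$.

\subsection*{The time derivative of the resolvent}
Let $\Phi=\int_0^t(V-U)\,dt'$ and $\widetilde Q=e^{i\Phi}Qe^{-i\Phi}$. Then
\begin{equation}\label{eq:gauge}
i\partial_t-H=e^{-i\Phi}(i\partial_t-\widetilde Q)e^{i\Phi};
\end{equation}
a special case of this change of gauge appears in \cite{DF}. The operator $\widetilde Q$ has magnetic potential $\widetilde A=A+\nabla\Phi$, and $\partial_t\widetilde A=-(E+\nabla U)$.

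Fix $t,t'$, and mark with a prime the objects taken at time $t'$. By (P), the difference $d=\widetilde A-\widetilde A'$ satisfies $|d|\lesssim|t-t'|\xx^{m-1}$. For $\lambda\ge0$ and $f,h\in L^2$ put
\[
G_\lambda=(\widetilde Q+\lambda)^{-1},\qquad w=G_\lambda f,\qquad w'=G'_\lambda h,\qquad\widetilde\Pi=-i\nabla-\widetilde A .
\]
The form domains at times $t$ and $t'$ may differ. However $\xx^mw,\xx^mw'\in L^2$ by Lemma \ref{lem:weight}, so $w$ and $w'$ belong to both. Therefore $\langle(G_\lambda-G'_\lambda)f,h\rangle$ is the difference of the two forms evaluated at $(w,w')$. As $\widetilde\Pi'=\widetilde\Pi+d$, it equals
\[
\langle(g'-g)\widetilde\Pi w,\widetilde\Pi'w'\rangle+\langle g'd\,w,\widetilde\Pi'w'\rangle+\langle g\widetilde\Pi w,d\,w'\rangle+\langle(U'-U)w,w'\rangle .
\]
We have $|g-g'|\lesssim|t-t'|$ and $|U-U'|\lesssim|t-t'|\xx^{m-1}\xx^{m/2}$. Since $1/2\le1-1/m$, Lemma \ref{lem:weight} gives
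\begin{equation}\label{eq:resdiff}
\frac{|\langle(G_\lambda-G'_\lambda)f,h\rangle|}{|t-t'|}\lesssim
\|\widetilde Q^{1-\frac1m}G_\lambda f\|\,\|\widetilde Q'^{\frac12}G'_\lambda h\|
+\|\widetilde Q^{\frac12}G_\lambda f\|\,\|\widetilde Q'^{1-\frac1m}G'_\lambda h\| .
\end{equation}
In particular $G_\lambda(t)$ and $S_\ell(t)=\Theta_\ell(\widetilde Q(t))$ are Lipschitz in $t$ in operator norm. As $L^2$ is separable, the strong derivative $\dot S_\ell(t)$ exists for a.e.\ $t$. We claim that, uniformly in $\ell$,
\begin{equation}\label{eq:key}
\|\widetilde Q^{\frac1{2m}}\dot S_\ell f\|\lesssim\|\widetilde Q^{\frac\sigma2}f\| .
\end{equation}

Put $f_0=\widetilde Q^{\sigma/2}f$ and $h_0=\widetilde Q'^{-1/(2m)}h$. The two products in \eqref{eq:resdiff} have the form $\|\widetilde Q^\kappa G_\lambda f_0\|\,\|\widetilde Q'^{\kappa'}G'_\lambda h_0\|$, with
\[
(\kappa,\kappa')=\left(1-\tfrac1m-\tfrac\sigma2,\ \tfrac12+\tfrac1{2m}\right)
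\quad\text{or}\quad\left(\tfrac12-\tfrac\sigma2,\ 1-\tfrac1{2m}\right).
\]
In both cases $0<\kappa,\kappa'<1$ and $\kappa+\kappa'=1+s$. The spectral theorem gives
\[
\int_0^\infty\lambda^{1-2\kappa}\|\widetilde Q^\kappa G_\lambda f_0\|^2\,d\lambda=c_\kappa\|f_0\|^2,
\qquad\|\widetilde Q^\kappa G_\lambda\|\le\lambda^{\kappa-1}.
\]
If $s>0$, we write $\lambda^{-s}=\lambda^{1/2-\kappa}\lambda^{1/2-\kappa'}$ and use the first formula and the Cauchy-Schwarz inequality. If $s=0$, we use the second formula with $\lambda=\ell$. In either case
\[
|\langle(S_\ell-S'_\ell)f,h\rangle|\lesssim|t-t'|\,\|\widetilde Q^{\frac\sigma2}f\|\,\|\widetilde Q'^{-\frac1{2m}}h\| .
\]
The last norm is continuous in $t'$, because $G_0$ is norm continuous. Dividing by $|t-t'|$ and letting $t'\to t$ proves \eqref{eq:key}.

\subsection*{The regularized equation}
We show that $v_\ell=\Theta_\ell(Q)u$ solves
\begin{equation}\label{eq:vl}
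i\partial_tv_\ell=Hv_\ell+F_\ell,\qquad F_\ell=\Theta_\ell(Q)F+ie^{-i\Phi}\dot S_\ell e^{i\Phi}u .
\end{equation}
Let $\varphi\in C_c^\infty(I\times\R^n)$ and $\psi=\Theta_\ell(Q)\varphi=e^{-i\Phi}S_\ell e^{i\Phi}\varphi$. Then $Q\psi\in L^\infty L^2$, so $\psi\in L^\infty(I;H^2_{\loc})$ by elliptic regularity. Also $\psi$ is Lipschitz in $t$ with values in $L^2_{\loc}$. By \eqref{eq:gauge},
\begin{equation}\label{eq:test}
(i\partial_t-H)\psi=\Theta_\ell(Q)(i\partial_t-H)\varphi+ie^{-i\Phi}\dot S_\ell e^{i\Phi}\varphi\in L^2L^2 .
\end{equation}
By density, the equation for $u$ can be tested against $\chi_L\psi$. As $L\to\infty$, we have $\chi_L\psi\to\psi$ in $L^2\HH^1$ and $[H,\chi_L]\psi\to0$ in $L^2L^2$. Hence
\[
\int_I\langle u,(i\partial_t-H)\psi\rangle\,dt=\int_I\langle F,\psi\rangle\,dt,
\]
and together with \eqref{eq:test} this is \eqref{eq:vl}.

Now $v_\ell\in L^\infty\HH^1$. By \eqref{eq:key} and the bound $\Theta_\ell(y)\le y^{-s}$,
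\[
\|v_\ell\|^2_{L^\infty\HH^{1-1/m}}+\|F_\ell\|^2_{L^2\HH^{1/m}}\lesssim\NN_\sigma
\]
uniformly in $\ell$. So Theorem \ref{th:radial} applies to $v_\ell$. Moreover $v_\ell\to v=Q^{-s}u$ in $L^2L^2$. By lower semicontinuity, $v$ satisfies the estimates of Theorem \ref{th:radial} with $\NN_\sigma$ in place of $\NN$. For $s=0$ this is the last assertion of Theorem \ref{th:main}.

\subsection*{Conclusion}
Let $\chi$ be as in the statement. On its support $\xx^m\lesssim R\xx^{m-1}$. Hence, by \eqref{eq:smoo} and \eqref{eq:weight},
\begin{equation}\label{eq:chiv}
\int_I\|\chi v\|^2_{\HH^1}\,dt\lesssim\int_I\int_{r\le R}|\nabla_Av|^2+R\int_I\int\xx^{m-1}|v|^2\lesssim R\,\NN_\sigma .
\end{equation}
This is \eqref{eq:main} if $s=0$. If $s>0$, then $\sigma+1/m=1-2s$, and so
\[
\|\chi u\|_{\HH^{\sigma+1/m}}\simeq\|Q^{-s}\chi u\|_{\HH^1}\le\|\chi v\|_{\HH^1}+\|[Q^{-s},\chi]u\|_{\HH^1}.
\]
With $w=(Q+\lambda)^{-1}f$ and $w'=(Q+\lambda)^{-1}h$, the Leibniz rule gives
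\[
|\langle[(Q+\lambda)^{-1},\chi]f,h\rangle|\lesssim\|\nabla_Aw\|\|w'\|+\|w\|\|\nabla_Aw'\|\lesssim\frac{\|f\|\,\|Q^{-1/2}h\|}{1+\lambda}.
\]
Integrating against $\lambda^{-s}d\lambda$ shows that $[Q^{-s},\chi]:L^2\to\HH^1$ is bounded, uniformly in $\chi$. With \eqref{eq:chiv}, this proves Theorem \ref{th:main}.

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Take a dyadic partition of unity $\sum_{j\ge0}\theta_j=1$, with $\xx\simeq2^j$ on $\supp\theta_j$. Put $\epsilon_j=2^{-jm/2}$ and $V_1=\sum\theta_jJ_{\epsilon_j}V$. On $\supp\theta_j$, condition \eqref{eq:holder} and the definition of $m$ give
\[
|V-J_{\epsilon_j}V|\lesssim2^{j\nu}\epsilon_j^\alpha=2^{j(m/2-1)},\qquad
|\nabla J_{\epsilon_j}V|\lesssim2^{j\nu}\epsilon_j^{\alpha-1}=2^{j(m-1)} .
\]
Since $\sum\nabla\theta_j=0$, it follows that $|\nabla V_1|\lesssim\xx^{m-1}$ and $|V-V_1|\lesssim\xx^{m/2-1}$. So the pair $A,V_1$ satisfies (R) and (P). By the dual of \eqref{eq:weight}, the source $F=(V-V_1)u$ obeys $\|F\|_{\HH^{2/m-1}}\lesssim\|u\|$. Now apply Theorem \ref{th:main}.
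\end{proof}

The same proof allows first order terms with no regularity in time. This covers the operators $(D-a)\cdot g(D-a)+V$ of \cite{RZ} with long range $g$, on taking $b=-2ga$ and adding $ga\cdot a$ to $V$.

\begin{proposition}\label{prop:drift}
Let $A=0$. Assume \emph{(G)}, $|\nabla_xg|\lesssim\xx^{-1}$ and $|\nabla V|\lesssim\xx^{m-1}$. Let $b(t,x)$ be a real measurable vector field with $|\partial_x^\beta b|\lesssim\xx^{m/2-|\beta|}$ for $|\beta|\le2$. Then \eqref{eq:main} also holds for $H+M_b$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:interior} already allows a Lipschitz first order term. The virial identity acquires the term $\langle M_Zu,u\rangle$, with $Z=b\cdot\nabla X-X\cdot\nabla b$. For $X=X_L$ and $R\ge1$ we have $|Z|+|\dv Z|\lesssim\xx^{m/2-1}$, so that $|\langle M_Zf,h\rangle|\lesssim\|f\|_{\HH^1}\|h\|_{\HH^{1-2/m}}$. By symmetry and interpolation the new term is $O(\|u\|^2_{\HH^{1-1/m}})$. Hence \eqref{eq:smoo} remains true.

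Take $U=\xx^m$. By Lemma \ref{lem:weight}, $M_b$ maps $D(Q)$ to $L^2$. So \eqref{eq:vl} holds for $H+M_b$, with the additional source $[\Theta_\ell(Q),M_b]u$. For $w,w'\in D(Q)$, apply \eqref{eq:comm} with $X=\chi_Lb$ and let $L\to\infty$. This bounds $|\langle Qw,M_bw'\rangle-\langle M_bw,Qw'\rangle|$ by
\[
C\int\xx^{m/2-1}(|\nabla w|+\xx^{m/2}|w|)(|\nabla w'|+\xx^{m/2}|w'|)\lesssim\|Q^{1-\frac1m}w\|\,\|Q^{\frac12}w'\|,
\]
where we used Lemma \ref{lem:weight} again. Thus $[(Q+\lambda)^{-1},M_b]$ obeys the bound on the right of \eqref{eq:resdiff}. As before, $[\Theta_\ell(Q),M_b]:\HH^\sigma\to\HH^{1/m}$ is bounded uniformly in $\ell$, and the rest of the proof is unchanged.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

Suppose that $H$ gains $\gamma>0$ derivatives. Apply Duhamel's formula and Minkowski's inequality to $e^{-itk^2}\phi$, with $\phi\in D(H)$. This gives $\|\chi\phi\|_{H^\gamma}\lesssim\|\phi\|+\|(H-k^2)\phi\|$. In our examples $k\to\infty$ along a sequence, and on the unit ball $\phi$ equals $\sqrt kJ_0(kr)$ or a cosine of frequency $\simeq k$. We therefore get
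\begin{equation}\label{eq:crit}
k^\gamma\lesssim\|\phi\|+\|(H-k^2)\phi\| .
\end{equation}
We may multiply $\phi$ by a fixed $C_c^\infty$ function of additional variables $x'$, adding $\langle x'\rangle^{\nu+\alpha}$ to $V$ in case (ii). So it suffices to take $n=2$ in (i) and $n=1$ in the other cases.

In dimension one all coefficients and all $\phi$ are even, and we describe them for $x\ge0$. They are built inductively on disjoint intervals, each step leaving the coefficients unchanged on the supports of the previous $\phi$; compare \cite{Du}. We use the device of von Neumann and Wigner \cite{NW}: if $y''=-qy$, then
\begin{equation}\label{eq:NW}
w=y\,e^{-\int_0^x\zeta y^2}\quad\text{solves}\quad w''=(W-q)w,\qquad W=-4\zeta yy'-\zeta'y^2+\zeta^2y^4 .
\end{equation}

\subsection*{Case (i)}
Let $h(r)$ be smooth and nondecreasing, with $h=0$ on $[0,1]$ and $h=r^{m/2}$ for $r\ge2$. Put $A=h(r)(-x_2,x_1)/r$. Then $|B_{12}|=h'+h/r\lesssim\xx^{m/2-1}$, and $-\nabla_A^2=-\Delta+h^2$ on radial functions.

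Let $\phi$ be a real radial eigenfunction with eigenvalue $k^2$, normalized so that $\phi=\sqrt kJ_0(kr)$ for $r\le1$. With $w=\sqrt r\phi$, the energy
\[
\EE=w'^2+\left(k^2-h^2+\frac1{4r^2}\right)w^2
\]
satisfies $\EE'\le-(h^2)'w^2$ and $\EE(1)\lesssim k^2$. It is integrable at infinity, so it decreases to $0$. Hence $w^2\lesssim1$ for $r\le L=(k^2/2)^{1/m}$, and $\int_L^\infty r^{m-1}w^2\lesssim k^2$. It follows that $\|\phi\|^2\lesssim L\simeq k^{2/m}$, and \eqref{eq:crit} gives $\gamma\le1/m$.

\subsection*{Case (ii)}
Put $\mu=\nu+\alpha$ and $m=2(1+\nu)/(1+\alpha)$. Since $\alpha<1$, we have $\mu<m$. Let $V_0$ be smooth and nondecreasing, equal to $1$ on $[0,1]$ and to $x^\mu$ for large $x$. Let $W_*$ be the sum of the compactly supported perturbations already constructed. For $k$ large put
\[
L=k^{2/m}(\log k)^3,\qquad\zeta=\frac{(\log k)^2}L\,\psi(x/L),
\]
where $0\le\psi\in C_c^\infty(1,2)$ is fixed and nonzero. We take $L$ beyond the supports of $W_*$ and of all previous $\phi$. Note that $V_0(4L)=o(k^2)$.

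Let $y''=(V_0+W_*-k^2)y$, with $y(0)=1$ and $y'(0)=0$. The energy $\EE=y'^2+(k^2-V_0)y^2$ satisfies
\[
|\EE'|\lesssim(k^{-1}|W_*|+k^{-2}V_0')\,\EE\qquad\text{on }[0,4L].
\]
So, for $k$ large, $\EE\simeq k^2$ there, and $y^{(j)}=O(k^j)$ for $j\le2$. An integration by parts gives
\[
k^2L\simeq\int\psi(x/L)\EE\,dx\le2k^2\int\psi(x/L)y^2\,dx+O(k).
\]
Therefore $\int\zeta y^2\gtrsim(\log k)^2$.

Define $w$ and $W$ by \eqref{eq:NW}, and add $W$ to the potential. It is supported in $[L,2L]$, and
\[
|W|+k^{-1}|W'|\lesssim kL^{-1}(\log k)^2=o(k^{-\alpha}L^\nu).
\]
Hence $|W|\le V_0/2$ and $|W(x)-W(x')|\le L^\nu|x-x'|^\alpha$ for $k$ large. The final potential thus satisfies \eqref{eq:holder} and $V\simeq\xx^\mu$.

Let $\phi$ be $w$ cut off smoothly in $[3L,4L]$. There $|w|+|w'|\lesssim ke^{-c(\log k)^2}$. So $\|(H-k^2)\phi\|\le1$, while $\|\phi\|^2\lesssim L$. Now \eqref{eq:crit} gives $\gamma\le1/m$.

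\subsection*{Case (iii)}
Suppose that $V$ is smooth, nonincreasing, zero on $[0,1]$ and constant for $x\ge b$, where $b\ge1$ lies beyond the supports of the previous $\phi$. Let $y''=(V-k^2)y$, with $y(0)=1$ and $y'(0)=0$. For $k\ge e^b$ large enough, Gronwall's lemma gives $y'^2+k^2y^2\le2k^2$ on $[0,b+2]$, and $y$ has a zero $x_0\in[b+1,b+2]$.

Lower the potential to $k^2-k^6$ for $x>x_0$. The solution continues as
\[
k^{-3}y'(x_0)\sin\big(k^3(x-x_0)\big),
\]
which is $O(k^{-2})$ and has derivative $O(k)$. Let $\phi$ be this solution cut off smoothly in $[x_0+k^2,x_0+2k^2]$. Then $\|\phi\|^2\lesssim\log k$ and $\|(H-k^2)\phi\|\lesssim1$. Finally we smooth the jump of $V$ monotonically, on an interval so short that the last bound is preserved.

Each $\phi$ is a compactly supported $H^2$ function, so it lies in the domain of every selfadjoint extension. Thus \eqref{eq:crit} fails for all $\gamma>0$.

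\subsection*{Case (iv)}
We may assume that $\omega\le1/2$. Nontrapping is automatic in dimension one. At step $j$, suppose that $g=1$ on $[0,1]$ and for $x\ge b$, with $b$ beyond the previous supports. If $z''=-k^2z/g$, $z(0)=0$ and $z'(0)=k$, then $z'/k$ solves $-(g\phi')'=k^2\phi$. By Gronwall's lemma, $z'^2+k^2z^2\le C_j^2k^2$ with $C_j$ independent of $k$. For $x\ge b$ we have $z=cy$, where $y=\sin(kx+\vartheta)$ and $|c|\le C_j$.

Since the integral of $\omega(x)/x$ diverges, we can choose $\zeta\in C_c^\infty(b,\infty)$, independent of $k$, such that
\[
0\le\zeta\le\frac{\omega(x)}{8x},\qquad C_j\,e^{-\frac13\int\zeta}\le\frac1j .
\]
With $w,W$ as in \eqref{eq:NW}, replace $z$ by $cw$ and $1/g$ by $1-W/k^2$ for $x\ge b$. The equation for $z$ still holds. As $k\to\infty$, on $\supp\zeta$ we have $g-1=O(1/k)$ and $|g'|\le4\zeta+O(1/k)$. So $|g-1|+x|g'|\le\omega$ for large $k$. Also $\int\zeta y^2\to\frac12\int\zeta$, so beyond $\supp\zeta$ the amplitude of $z$ is at most $1/j$.

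Let $\phi$ be $z'/k$ cut off smoothly in $[k,2k]$. Then $\|\phi\|^2+\|(H-k^2)\phi\|^2\le C_j'+Ck/j^2$, with $C'_j$ independent of $k$. Choosing $k\ge j^2C_j'$ and letting $j\to\infty$ contradicts \eqref{eq:crit} with $\gamma=1/2$.

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:weight}
Let $Q$ be as in Section \ref{sec:main}. For $0\le\theta\le1$, uniformly in $t$,
\[
\|\xx^{m\theta}v\|\lesssim\|Q^\theta v\|,\qquad\|\xx^{m\theta/2}\nabla_Av\|\lesssim\|Q^{(1+\theta)/2}v\| .
\]
\end{lemma}

\begin{proof}
The case $\theta=0$ is clear, so by interpolation we need only consider $\theta=1$. Let $v\in D(Q)$ and $\zeta=\min(\xx^{m/2},N)$. Then $U\zeta^2\gtrsim\zeta^4$ and $|\nabla\zeta|\lesssim\xx^{m/2}$. Hence
\[
\begin{split}
\Re\langle Qv,\zeta^2v\rangle&=\|Q^{1/2}(\zeta v)\|^2-\int g\nabla\zeta\cdot\nabla\zeta\,|v|^2\\
&\ge c\|\zeta\nabla_Av\|^2+c\|\zeta^2v\|^2-C\|\xx^{m/2}v\|^2 .
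\end{split}
\]
Since $\|\xx^{m/2}v\|\lesssim\|Qv\|$, we get $\|\zeta\nabla_Av\|+\|\zeta^2v\|\lesssim\|Qv\|$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $g$ and $A$ be as in the Introduction, and let $V$ be real and locally bounded on $\bar I\times\R^n$. For every $f\in L^2$, equation \eqref{eq:schro} with $F=0$ has a weakly continuous solution with $u(0)=f$ and $\|u(t)\|\le\|f\|$.
\end{lemma}

\begin{proof}
Choose an orthonormal sequence $e_j\in C_c^\infty$ whose span contains a dense subset of $H^2_0(\{r<L\})$ for every integer $L$. Let $P_k$ be the projection on the span of $e_1,\dots,e_k$. Solve the finite dimensional system $i\dot u_k=P_kH(t)u_k$, $u_k(0)=P_kf$. Its matrix is Hermitian, so $\|u_k(t)\|\le\|f\|$. For each $j$, the functions $\langle u_k(t),e_j\rangle$ are Lipschitz uniformly in $k$. Hence a subsequence converges weakly for every $t$. The limit satisfies $i\frac d{dt}\langle u,e\rangle=\langle u,He\rangle$ for $e=e_j$, and by density for all $e\in C_c^\infty$.
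\end{proof}

In Lemma \ref{lem:interior} we used the following extension of Calder\'on's commutator theorem; see \cite{CM} and \cite[Section 3.6]{Ta}.

\begin{theorem}[Coifman-Meyer]\label{th:CM}
If $M$ is a pseudodifferential operator with symbol in $S^1_{1,0}$, then $\|[M,h]\|_{L^2\to L^2}\le C\|h\|_{W^{1,\infty}}$ for all $h\in W^{1,\infty}(\R^n)$. The constant depends on finitely many seminorms of the symbol.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{AY} D. Aiba, K. Yajima, \emph{Schr\"odinger equations with time-dependent strong magnetic fields}, Algebra i Analiz 25 (2013), 37--62.
\bibitem{BDL} N. Burq, B. Dehman, J. Le Rousseau, \emph{Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold}, arXiv:2306.01023.
\bibitem{Ca} F. Cacciafesta, \emph{Smoothing estimates for variable coefficients Schr\"odinger equation with electromagnetic potentials}, arXiv:1206.5177.
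\bibitem{CLS} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, \emph{Asymptotic stability and smooth Lyapunov functions}, J. Differential Equations 149 (1998), 69--114.
\bibitem{CM} R. Coifman, Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier 28 (1978), 177--202.
\bibitem{CS} P. Constantin, J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988), 413--439.
\bibitem{DF} P. D'Ancona, L. Fanelli, \emph{Smoothing estimates for the Schr\"odinger equation with unbounded potentials}, arXiv:0807.2280.
\bibitem{Doi} S. Doi, \emph{Smoothness of solutions for Schr\"odinger equations with unbounded potentials}, Publ. RIMS 41 (2005), 175--221.
\bibitem{Du} T. Duyckaerts, \emph{A singular critical potential for the Schr\"odinger operator}, arXiv:math/0310309.
\bibitem{Fa} L. Fanelli, \emph{Non-trapping magnetic fields and Morrey-Campanato estimates for Schr\"odinger operators}, arXiv:0811.3011.
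\bibitem{FV} L. Fanelli, L. Vega, \emph{Magnetic virial identities, weak dispersion and Strichartz inequalities}, arXiv:0806.0778.
\bibitem{MMT} J. Marzuola, J. Metcalfe, D. Tataru, \emph{Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations}, arXiv:0706.0544.
\bibitem{NW} J. von Neumann, E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. 30 (1929), 465--467.
\bibitem{PV} B. Perthame, L. Vega, \emph{Morrey-Campanato estimates for Helmholtz equations}, J. Funct. Anal. 164 (1999), 340--355.
\bibitem{Pr} A. Prouff, \emph{Smoothing effect and quantum-classical correspondence for the Schr\"odinger equation with confining potential}, ESAIM Proc. Surveys 79 (2025), 83--95.
\bibitem{RZ} L. Robbiano, C. Zuily, \emph{Remark on the Kato smoothing effect for Schr\"odinger equation with superquadratic potentials}, arXiv:math/0610339.
\bibitem{Sj} P. Sj\"olin, \emph{Regularity of solutions to the Schr\"odinger equation}, Duke Math. J. 55 (1987), 699--715.
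\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.
\bibitem{Ve} L. Vega, \emph{Schr\"odinger equations: pointwise convergence to the initial data}, Proc. Amer. Math. Soc. 102 (1988), 874--878.
\bibitem{Y91} K. Yajima, \emph{Schr\"odinger evolution equations with magnetic fields}, J. Analyse Math. 56 (1991), 29--76.
\bibitem{Y11} K. Yajima, \emph{Schr\"odinger equations with time-dependent unbounded singular potentials}, Rev. Math. Phys. 23 (2011), 823--838.
\bibitem{YZ1} K. Yajima, G. Zhang, \emph{Smoothing property for Schr\"odinger equations with potential superquadratic at infinity}, Comm. Math. Phys. 221 (2001), 573--590.
\bibitem{YZ2} K. Yajima, G. Zhang, \emph{Local smoothing property and Strichartz inequality for Schr\"odinger equations with potentials superquadratic at infinity}, J. Differential Equations 202 (2004), 81--110.
\end{thebibliography}

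\end{document}
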